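\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RP}{{\mathbb R}{\rm P}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\lk}{\operatorname{\ell{\it k}}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}

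\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The Gordon-Litherland pairing in arbitrary 3-manifolds]{The Gordon-Litherland pairing for \\ links in arbitrary 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all extensions of the Gordon-Litherland pairing to a compact oriented 3-manifold $M$. They correspond bijectively to the Lagrangian subspaces of $H_1(\partial M;\QQ)$, so a closed manifold has exactly one. We also determine when there is an extension defined on the whole first homology of every surface, and when it can be taken to be integral.

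Two spanning surfaces of a link in $M$ are shown to be $S^*$-equivalent if and only if they are homologous mod 2, and each extension assigns a signature, a determinant, and a nullity to each class. We prove a duality theorem for these invariants, together with a sharp inequality comparing any two classes. Every extension is realized by the intersection forms of double branched covers. For links in thickened surfaces, we strengthen the determinant test for minimal genus to a numerical lower bound on the virtual genus.
\end{abstract}

\maketitle

\section*{Introduction}

Gordon and Litherland \cite{GL} attached a symmetric bilinear form $\cG_F$ to every surface $F\subset S^3$, orientable or not, and showed that it computes the signature of the link $\partial F$. Greene carried the construction over to $\ZZ_2$-homology spheres \cite{Greene}, and Boden, Chrisman, and Karimi carried it over to thickened surfaces \cite{BCK}. The latter authors record as open the problem of extending the pairing to arbitrary 3-manifolds. The purpose of this paper is to solve that problem.

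For oriented surfaces, signatures in general 3-manifolds go back to Cooper \cite{Cooper} and Mandelbaum--Moishezon \cite{MM}, and they were developed further by Cimasoni and Turaev \cite{CT}. We borrow two ideas from that work: restricting to curves which are null-homologous in the ambient manifold, and defining linking numbers relative to a subspace of the homology of the boundary. For unoriented surfaces, the pairing of \cite{BCK} has been applied to alternating links and to concordance in thickened surfaces \cite{BK-alt,BK-conc,BK-mock}, and Goeritz matrices for links in $\RP^3$ appear in \cite{BS}. A survey is given in \cite{Chrisman}.

Let $M$ be a compact, connected, oriented 3-manifold. By an \emph{extension} of the pairing to $M$ we mean a family of symmetric forms $\cG_F$, one for each surface $F\subset M$, which is invariant under isotopy, restricts correctly to subsurfaces, and agrees with the classical pairing inside balls. The form $\cG_F$ is defined on those classes in $H_1(F;\QQ)$ that map into a fixed subspace of $H_1(M;\QQ)$, the \emph{domain} of the extension.

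Our main result is Theorem \ref{thm:main}, which states that the extensions are in bijection with the Lagrangian subspaces $A\subset H_1(\partial M;\QQ)$. In particular, an extension always exists, and it is unique when $M$ is closed. One might hope for a pairing on all of $H_1(F)$, as in \cite{GL,Greene,BCK}. This is impossible in general, and Corollary \ref{cor:full} identifies the obstruction as the group
$$Q(M)=\coker\big(H_1(\partial M;\ZZ)\to H_1(M;\ZZ)\big).$$
There is such a pairing with rational values if and only if $Q(M)$ is finite, and there is one with integer values if and only if $2Q(M)=0$.

The principal results of \cite{BCK} have counterparts in this generality. Theorem \ref{thm:S} shows that the $S^*$-equivalence classes of spanning surfaces of a $\ZZ_2$-null-homologous link form a torsor over $H_2(M;\ZZ_2)$, and Theorem \ref{thm:inv} assigns invariants $\si_A$, $\det_A$, and $n_A$ to each class. Theorem \ref{thm:dual} shows that adding a component of $\partial M$ to the surface amounts to reflecting the Lagrangian. Chromatic duality \cite[Theorem 4.1]{BCK} is a special case, and its surjectivity hypothesis is no longer needed. Theorem \ref{thm:ineq} compares any two classes: if $F$ and $F'$ differ mod 2 by a closed connected surface $S$ meeting $L$ in $p$ points, then
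$$|\si_A(L,F)-\si_A(L,F')|+|n_A(L,F)-n_A(L,F')|\le \max(p,2)-\chi(S).$$
This bound is attained for every topological type of $S$ and every even $p$. Theorem \ref{thm:cover} identifies each extension with the ordinary intersection form of a double branched cover. Finally, Theorem \ref{thm:vg} improves the minimality criterion \cite[Theorem 3.1]{BCK} to a lower bound on the virtual genus which can be computed from any checkerboard colorable representative.

The paper is organized as follows. Section \ref{sec-1} classifies spanning surfaces up to $S^*$-equivalence. Section \ref{sec-2} constructs and classifies the extensions and defines the link invariants. Section \ref{sec-3} treats the virtual genus, Section \ref{sec-4} duality, and Section \ref{sec-5} branched covers.

\medskip
\noindent\textit{Notation.}
Throughout, $M$ is a smooth, compact, connected, oriented 3-manifold, possibly with boundary. Links are nonempty, surfaces are compact, and both lie in the interior of $M$. Chains and homology have rational coefficients unless others are shown. We write $H=H_1(\partial M)$ and let $i\co H\to H_1(M)$ be the map induced by inclusion. The intersection form makes $H$ a symplectic vector space, in which $\La=\ker i$ is Lagrangian.

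\section{Spanning surfaces for links in 3-manifolds}\label{sec-1}
In this section, we show that the mod 2 homology class of a spanning surface is a complete invariant of its $S^*$-equivalence class.

\subsection{Spanning surfaces and tubes}
A \emph{spanning surface} for a link $L\subset M$ is a connected surface $F$, not necessarily orientable, with $\partial F=L$. We call $F$ \emph{full} if $H_1(F;\ZZ)\to H_1(M;\ZZ)$ is onto.

\begin{definition}
\emph{$S^*$-equivalence} is the equivalence relation on spanning surfaces for $L$ generated by the following moves:
\begin{enumerate}
\item[(a)] an isotopy of $M$ that keeps $L$ fixed;
\item[(b)] adding a tube along an arc that meets the surface only at its endpoints;
\item[(c)] adding a half-twisted band inside a small ball centered on $L$.
\end{enumerate}
\end{definition}

In move (c), one takes the boundary connected sum with an unknotted M\"obius band having one half twist, and then straightens the boundary inside the ball so that it is $L$ again. The framing which the surface induces on that component of $L$ changes by $+2$ for a right-handed band and by $-2$ for a left-handed one.

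\begin{lemma}\label{lem:tube}
Let $E$ be a surface with $\partial E=L$, possibly disconnected and with closed components.
\begin{enumerate}
\item[(i)] One can make $E$ connected by adding disjoint tubes. The $S^*$-equivalence class $\langle E\rangle$ of the result is independent of the tubes, and it contains a full surface.
\item[(ii)] The class $\langle E\rangle$ is unchanged when a tube or a small sphere is added to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path between two components of $E$, transverse to $E$, contains a subarc which joins distinct components and has interior disjoint from $E$. A tube along it reduces the number of components, so $E$ can be made connected. Given two systems of tubes which do this, make them thin and disjoint. Adding both systems gives a surface that is obtained from either result by moves (b).

To get a full surface, choose disjoint loops which generate $H_1(M;\ZZ)$ and meet the surface transversely, each at least once. Add tubes along the arcs into which the surface cuts them, after separating the endpoints slightly. Each loop is then homologous to a cycle on the new surface.

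For (ii), an added tube can be taken as part of the system used in (i). A small sphere disappears, up to isotopy, when it is joined to the rest of the surface by one tube.
\end{proof}

\subsection{$S^*$-equivalence}
Let $\cS(L)$ be the set of classes in $H_2(M,L;\ZZ_2)$ whose boundary is the fundamental class of $L$. It is nonempty exactly when $[L]=0$ in $H_1(M;\ZZ_2)$. The map $H_2(M;\ZZ_2)\to H_2(M,L;\ZZ_2)$ is injective, so in that case $H_2(M;\ZZ_2)$ acts freely and transitively on $\cS(L)$.

The next result is due to Gordon and Litherland for $M=S^3$ (\cite[Theorem 11]{GL}, see also \cite{Yasuhara}). For non-split links in thickened surfaces of positive genus it is \cite[Lemma 1.5 and Proposition 1.6]{BCK}. The proof adapts the standard cobordism argument for Seifert surfaces.

\begin{theorem}\label{thm:S}
For any link $L\subset M$, the map $F\mapsto [F]$ is a bijection from the set of $S^*$-equivalence classes of spanning surfaces to $\cS(L)$.
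\end{theorem}

\begin{proof}
Move (a) preserves $[F]$. Moves (b) and (c) change the mod 2 chain $F$ by a cycle in a ball, so they preserve $[F]$ as well.

Let $X$ be the exterior of $L=K_1\cup\dots\cup K_m$, and let $T_j\subset\partial X$ be the torus around $K_j$. Excision and duality identify $\cS(L)$ with the set of classes in $H^1(X,\partial M;\ZZ_2)$ that are nonzero on every meridian. On each $T_j$, such a class is dual to a longitude. Represent the class by a map $X\to\RP^N$, with $N$ large, which is transverse to $\RP^{N-1}$, sends $\partial M$ to a point off $\RP^{N-1}$, and pulls $\RP^{N-1}$ back to one longitude on each $T_j$. The preimage of $\RP^{N-1}$ extends to a surface bounded by $L$ in the given class. By Lemma \ref{lem:tube}, this proves surjectivity.

Now suppose $[F_0]=[F_1]$. The longitudes $F_0\cap T_j$ and $F_1\cap T_j$ are homologous mod 2, so they differ by an even number of meridians. After moves (c) and (a), the two surfaces agree outside $X$ and near the tori $T_j$. Then $F_0+F_1$ defines a class $z\in H_2(X;\ZZ_2)$ which vanishes in $H_2(M;\ZZ_2)$. The exact sequence of $(M,X)$ shows that $z$ is a sum of some of the $[T_j]$. Rotate the solid torus around $K_j$ once about its core, damping the rotation in a collar of $T_j$ in $X$. Applied to $F_1$, this is a move (a), and it changes $z$ by $[T_j]$. We may therefore assume that $z=0$.

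The closed surface
$$E=\big((F_0\cap X)\times\{0\}\big)\cup\big((F_0\cap\partial X)\times I\big)\cup\big((F_1\cap X)\times\{1\}\big)\subset\partial(X\times I)$$
is now null-homologous mod 2 in $X\times I$, so its dual cohomology class extends over $X\times I$. Write $E$ as the transverse preimage of $\RP^{N-1}$ under a map $\partial(X\times I)\to\RP^N$. This map extends over $X\times I$, and transversality gives a 3-manifold $V\subset X\times I$ with $\partial V=E$. Arrange that $V$ is a product near the boundary and that the projection $V\to I$ is a Morse function with distinct critical values.

Each regular level of $V$ extends to a surface $E_t\subset M$ bounded by $L$. Between critical values, $E_t$ moves by an isotopy fixing $L$. Near a critical point, $V$ is the graph of a nondegenerate quadratic function of three variables, so at a critical value $E_t$ gains or loses a tube or a small sphere. By Lemma \ref{lem:tube}, the class $\langle E_t\rangle$ is constant. Hence $F_0$ and $F_1$ are $S^*$-equivalent.
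\end{proof}

\section{The Gordon-Litherland pairing}\label{sec-2}
In this section, we construct one extension of the pairing for each Lagrangian in $H$ and prove that there are no others. We then derive the link invariants.

\subsection{Extensions}
In the first three subsections, surfaces may be disconnected and may have closed components. Given a surface $F$, let $N$ be its normal $[-1,1]$-bundle in $M$, and let $\widetilde F\subset\partial N$ be the associated double cover. The transfer $\tau\al$ of a cycle $\al$ on $F$ is its preimage in $\widetilde F$. It is disjoint from $F$ and homologous to $2\al$ in $N$. In $S^3$, the classical pairing is $\cG_F(\al,\be)=\lk(\tau\al,\be)$.

For a subspace $U\subset H_1(M)$, let $H_U(F)\subset H_1(F)$ denote the preimage of $U$.

\begin{definition}\label{def:ext}
An \emph{extension of the Gordon-Litherland pairing} to $M$ consists of a subspace $U\subset H_1(M)$, called its \emph{domain}, and a symmetric bilinear form $\cG_F\co H_U(F)\times H_U(F)\to\QQ$ for every surface $F\subset M$, such that:
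\begin{enumerate}
\item[(E1)] the forms are preserved by ambient isotopy;
\item[(E2)] if $F_0\subset F$ is a subsurface, then $\cG_{F_0}$ is the pullback of $\cG_F$;
\item[(E3)] if $F$ lies in a ball, then $\cG_F$ is the classical pairing.
\end{enumerate}
\end{definition}

\begin{remark}
Nothing is lost by assuming $M$ orientable. An isotopy around an orientation reversing loop carries a small M\"obius band to its mirror image in the same ball. The classical forms of these bands are $[1]$ and $[-1]$, so (E1) and (E3) cannot both hold in a nonorientable manifold.
\end{remark}

\subsection{Linking relative to a Lagrangian}
Suppose that a 2-chain $B$ is a product in a collar of $\partial M$, and that the part of $\partial B$ lying in $\partial M$ is $-b$. If a cycle $h$ in $\partial M$ is pushed into the collar, then
\begin{equation}\label{eq:collar}
h\cdot B=\ep\, h\cdot b.
\end{equation}
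Here the left side is computed in $M$, the right side is computed in $\partial M$, and $\ep=\pm1$ is fixed by the orientation conventions.

Let $A\subset H$ be a Lagrangian, and set $U=i(A)$. Let $x,y$ be disjoint 1-cycles in the interior of $M$ whose classes lie in $U$. Choose a cycle $a_y$ in $\partial M$ with class in $A$ and a 2-chain $B_y$ with $\partial B_y=y-a_y$, and define
$$\lk_A(x,y)=x\cdot B_y.$$
Two choices of $B_y$ differ by a relative cycle whose boundary has class in $A$. Since $x$ is homologous to $a_x$ and $A$ is isotropic, Equation \eqref{eq:collar} shows that $\lk_A$ is well-defined. Counting the boundary points of the 1-chain $B_x\cap B_y$, as in \cite[\S1.2]{CT}, gives
$$\lk_A(x,y)-\lk_A(y,x)=\pm\, a_x\cdot a_y=0.$$
Thus $\lk_A$ is symmetric, and it depends only on the homology class of either cycle in the complement of the other. For a surface $F$ and $\al,\be\in H_U(F)$, set
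\begin{equation}\label{eq:GL}
\cG^A_F(\al,\be)=\lk_A(\tau\al,\be).
\end{equation}

\begin{lemma}\label{lem:exists}
$\cG^A$ is an extension with domain $i(A)$.
\end{lemma}

\begin{proof}
Properties (E1)--(E3) are immediate. For symmetry we follow \cite[Proposition 9]{GL}. Let $\tau_s\al$ be the transfer placed at distance $s$ from $F$ in $N$. Then
$$\cG_F^A(\al,\be)=\tfrac12\lk_A(\tau_1\al,\tau_{1/2}\be)\quad\text{and}\quad \cG_F^A(\be,\al)=\tfrac12\lk_A(\tau_{1/4}\al,\tau_{1/2}\be).$$
The difference is $\pm\frac12\,\tau\al\cdot\tau\be$, computed on the oriented surface $\widetilde F$. This number vanishes, because the deck transformation reverses the orientation of $\widetilde F$ and fixes both classes.
\end{proof}

\begin{example}\label{ex:thick}
If $M$ is closed, then $A=0$, and $\cG_F^A$ is defined on the kernel of $H_1(F)\to H_1(M)$. For a $\ZZ_2$-homology sphere it is the pairing of \cite{Greene}.

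Let $M=\Si\times I$, with $\Si$ closed, and let $\pi\co M\to\Si$ be the projection. Then $H=H_1(\Si)\oplus H_1(\Si)$ contains the two Lagrangians
$$A_\pm=\{(h,\pm h)\mid h\in H_1(\Si)\},$$
with $i(A_+)=H_1(M)$ and $i(A_-)=0$. The number $\lk_{A_+}(x,y)$ is the average of the linking numbers relative to the top and to the bottom, that is, half the signed number of crossings between the projections of $x$ and $y$. In the notation of \cite{BCK}, it equals $\lk_\Si(x,y)-\frac12\pi_*x\cdot\pi_*y$. Hence
$$\cG^{A_+}_F(\al,\be)=\lk_\Si(\tau\al,\be)-\pi_*\al\cdot\pi_*\be,$$
which is the pairing of \cite{BCK}. The form $\cG_F^{A_-}$ is its restriction to the kernel of $H_1(F)\to H_1(\Si)$. By \cite[Section 5]{BCK}, on a checkerboard surface of a cellularly embedded diagram this is the Goeritz form of Im, Lee, and Lee \cite{ILL}.
\hfill$\Diamond$
\end{example}

\subsection{Classification of extensions}

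\begin{theorem}\label{thm:main}
The map $A\mapsto\cG^A$ is a bijection from the set of Lagrangian subspaces of $H_1(\partial M;\QQ)$ to the set of extensions of the Gordon-Litherland pairing to $M$. The extensions with a given domain $U\subset\im i$ are permuted freely and transitively by adding the pullback of a symmetric bilinear form on $U$.
\end{theorem}

The main step is to recover a linking number from the axioms. Fix an extension $\cG$ with domain $U$. We regard a framed oriented link as a union of annuli with oriented cores, and we call it \emph{admissible} if its total class lies in $U$. For disjoint admissible links $x,y$, put
$$g(x,y)=\cG_{x\cup y}([x],[y]).$$
This function is symmetric. By (E2), it is additive under disjoint union of admissible links in each variable, and it changes sign when the orientation of $x$ or $y$ is reversed.

\begin{lemma}\label{lem:g}
The function $g$ has the following properties.
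\begin{enumerate}
\item[(i)] It determines $\cG$.
\item[(ii)] For fixed $x$, the number $g(x,y)$ depends only on the class of $y$ in $H_1(M\sm x;\ZZ)$.
\item[(iii)] If $\mu$ is a positive meridian of a component of $x$, then $g(x,\mu)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent an integral class $\al\in H_U(F)$ by immersed oriented curves, and smooth the double points. Replace each resulting curve by the boundary of its neighborhood in $F$, oriented parallel to it. This represents $2\al$ by disjoint two-sided curves. Let $x$ be a thin neighborhood of these curves in $F$, and let $x'$ be a parallel copy of $x$ in $F$. By (E2), $4\,\cG_F(\al,\al)=g(x,x')$. A symmetric form over $\QQ$ is determined by these values.

(ii) We first show that the framing of $y$ is irrelevant. Let $u$ be a $\pm1$-framed unknot in a ball disjoint from $x\cup y$. An isotopy in the ball reverses the orientation of $u$, so $g(x,u)=0$ by (E1). Join $u$ to a component of $y$ by a band. In the resulting surface, $[y]+[u]$ is carried by a framed link which is isotopic in $M\sm x$ to $y$, with one framing changed by $\pm1$. By (E1) and (E2), this change does not affect $g(x,y)$.

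If $y$ is null-homologous in $M\sm x$, then it bounds an embedded oriented surface $R$ there. Give $y$ the framing induced by $R$. Applying (E2) to $x\cup R$ gives $g(x,y)=0$. If $y$ and $y'$ are homologous, make them disjoint by an isotopy and apply this to $y\cup-y'$.

(iii) In the complement of $\mu$, the link $x$ is homologous to $x'\cup\mu'$, where $x'$ misses a ball containing $\mu$, and $\mu\cup\mu'$ is a positive Hopf link in that ball. By (ii) and symmetry, $g(x,\mu)=g(x',\mu)+g(\mu',\mu)$. The first term is $0$ by (ii), and the second is $2$ by (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cG$ be an extension with domain $U$. Let $x$ be admissible, and let $S$ be a closed oriented surface transverse to $x$. Removing small disks from $S$ shows that the signed sum of the meridians at the points of $x\cap S$ is null-homologous in $M\sm x$. Lemma \ref{lem:g} then gives $2\,x\cdot S=0$. Thus $U$ annihilates $H_2(M)$. By duality, $U$ maps to zero in $H_1(M,\partial M)$, and so $U\subset\im i$.

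Let $\cG'$ be a second extension with domain $U$, with associated function $g'$. The kernel of $H_1(M\sm x;\ZZ)\to H_1(M;\ZZ)$ is generated by meridians. By Lemma \ref{lem:g}, for fixed $x$ the difference $g(x,y)-g'(x,y)$ depends only on $[y]\in H_1(M;\ZZ)$. The same holds with $x$ and $y$ exchanged. Hence $g-g'$ is given by a symmetric bilinear form on $U$, and the proof of Lemma \ref{lem:g}(i) shows that $\cG-\cG'$ is the pullback of this form.

It remains to list the Lagrangians with a given image $U\subset\im i$. Choose a Lagrangian complement to $\La$ in $H$. It maps isomorphically onto $\im i$, and we use this to regard $U$ as an isotropic subspace of $H$. For a symmetric form $q$ on $U$, set
$$A_q=\{u+\la\mid u\in U,\ \la\in\La,\ \text{and } v\cdot\la=q(v,u)\text{ for all }v\in U\}.$$
This subspace is isotropic, has the same dimension as $\La$, and has image $U$. Conversely, let $A$ be a Lagrangian with $i(A)=U$. Then $A\cap\La=(A+\La)^\perp$ is the annihilator of $U$ in $\La$. So the rule $q(v,u)=v\cdot\la$ for $u+\la\in A$ defines a form on $U$. It is symmetric because $A$ is isotropic, and $A=A_q$.

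The chains used to compute $\lk_{A_q}(x,y)$ and $\lk_{A_0}(x,y)$ differ by a relative cycle with boundary $-\la$, where $[y]+\la\in A_q$. By Equation \eqref{eq:collar},
$$\cG_F^{A_q}(\al,\be)=\cG_F^{A_0}(\al,\be)+2\ep\, q([\al],[\be]).$$
Therefore each extension with domain $U$ is $\cG^{A_q}$ for exactly one $q$.
\end{proof}

Recall that $Q(M)$ is the cokernel of $H_1(\partial M;\ZZ)\to H_1(M;\ZZ)$. It is a subgroup of $H_1(M,\partial M;\ZZ)$.

\begin{corollary}\label{cor:full}
There is an extension defined on all of $H_1(F;\QQ)$ for every surface $F\subset M$ if and only if $Q(M)$ is finite. There is one which moreover takes integer values on every $H_1(F;\ZZ)$ if and only if $2Q(M)=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the possible domains are the subspaces of $\im i$. This gives the first statement.

Suppose $Q(M)$ is finite and $i(A)=H_1(M)$. On integral cycles, the reduction of $2\lk_A$ mod $\ZZ$ depends only on the homology classes in $M$. It defines a symmetric form $\varphi$ on $H_1(M;\ZZ)$ with values in $\QQ/\ZZ$, and $\cG^A_F$ reduces mod $\ZZ$ to the pullback of $\varphi$. Any two classes lie on a common surface, so $\cG^A$ is integral if and only if $\varphi=0$.

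By Theorem \ref{thm:main}, varying $A$ changes $\varphi$ by an arbitrary symmetric form pulled back from $H_1(M;\ZZ)/\text{torsion}$. So we can achieve $\varphi=0$ if and only if $\varphi(x,y)=0$ for all $x$ and all torsion classes $y$. For such $y$, the number $\lk_A(x,y)$ mod $\ZZ$ is the value on $(\bar x,y)$ of the torsion linking pairing
$$\operatorname{Tors}H_1(M,\partial M;\ZZ)\times\operatorname{Tors}H_1(M;\ZZ)\to\QQ/\ZZ,$$
where $\bar x\in Q(M)$ is the image of $x$. This pairing is nonsingular by Lefschetz duality, so the condition says that $2\bar x=0$ for every $x$.
\end{proof}

For instance, thickened surfaces, handlebodies, and $\RP^3$ carry integral pairings on all of $H_1(F;\ZZ)$. The lens space $L(3,1)$ carries only a rational one, and $S^1\times S^2$ carries neither.

\subsection{Link invariants}
Fix a Lagrangian $A$, and let $U=i(A)$. Let $P_A$ be the image of $H_1(M;\ZZ)$ in $H_1(M)/U$; it is a free abelian group of finite rank. For a spanning surface $F$, let $\cK_F$ and $C_F$ be the kernel and cokernel of $H_1(F;\ZZ)\to P_A$. Then $H_U(F)=\cK_F\otimes\QQ$, and we compute $\det\cG_F^A$ in a basis of $\cK_F$. The empty matrix has determinant 1.

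A link in $M$ need not have a preferred framing, so we take $L=K_1\cup\dots\cup K_m$ to be framed. If the framing induced by $F$ on $K_j$ is obtained from the given one by $f_j$ right-handed twists, set $e(F)=-\sum_j f_j$. Define
\begin{equation}\label{eq:inv}
\begin{split}
\si_A(L,F)&=\sig\cG^A_F+\tfrac12e(F),\\
n_A(L,F)&=\nul\cG_F^A+\rank C_F,\\
{\textstyle\det_A}(L,F)&=|\det\cG_F^A|\cdot|C_F|^2,
\end{split}
\end{equation}
where $|C_F|$ is read as $0$ if $C_F$ is infinite. The terms involving $C_F$ are needed because a tube can change both the nullity and the determinant of $\cG_F^A$.

\begin{theorem}\label{thm:inv}
The numbers $\si_A(L,F)$, $n_A(L,F)$, and $\det_A(L,F)$ depend on $F$ only through the class $[F]\in\cS(L)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:S}, it suffices to check moves (b) and (c). Move (c) adds an orthogonal summand $[\pm1]$ to the form, changes $e(F)$ by $\mp2$, and leaves $C_F$ unchanged.

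Let $F'$ be obtained from $F$ by adding a tube. Then $H_1(F';\ZZ)=H_1(F;\ZZ)\oplus\ZZ\mu\oplus\ZZ\de$. Here the first summand is carried by a spine of $F$ away from the tube, $\mu$ is the meridian of the tube, and $\de$ runs over the tube once. Computing with the disk bounded by $\mu$ shows that, for $\xi\in\cK_{F'}$, the number $\cG_{F'}^A(\xi,\mu)$ is the coefficient of $\de$ in $\xi$, up to a fixed sign. Note that $C_{F'}=C_F/\langle\de\rangle$. Let $d$ be the order of $\de$ in $C_F$.

If $d=\infty$, then $\cK_{F'}=\cK_F\oplus\ZZ\mu$ and $\cG^A_{F'}=\cG^A_F\oplus[0]$, while $\rank C_{F'}=\rank C_F-1$. So $\si_A$ and $n_A$ are unchanged, and $\det_A$ vanishes for both surfaces.

If $d$ is finite, then $\cK_{F'}=\cK_F\oplus\ZZ\mu\oplus\ZZ(d\de-\al)$ for some $\al\in H_1(F;\ZZ)$, and $\cG_{F'}^A$ has the matrix
$$\begin{bmatrix}\cG_F^A&0&*\\0&0&\pm d\\ *&\pm d&*\end{bmatrix}.$$
Over $\QQ$, this is the sum of $\cG^A_F$ and a hyperbolic plane, and its determinant is $-d^2\det\cG^A_F$. Also $\rank C_{F'}=\rank C_F$ and $|C_{F'}|=|C_F|/d$. Again the three numbers are unchanged.
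\end{proof}

\begin{remark}
The framing enters $\si_A$ only through an additive constant that is independent of $F$. If $L$ is oriented and $[L]\in U$, one can remove it by replacing $e(F)$ with $-\frac12\cG_F^A([L],[L])$. With this normalization, the invariants for $A=A_+$ are those of \cite{BCK}.
\end{remark}

\section{Bounding the virtual genus}\label{sec-3}
In this section, we take $M=\Si\times I$, with $\Si$ closed of genus $g$, and we use the pairing $\cG=\cG^{A_+}$ to bound the virtual genus $g_v(L)$. This is the least genus of a thickened surface containing a representative of the same virtual link as $L$.

For a spanning surface $F$, let $J_F(\al,\be)=\pi_*\al\cdot\pi_*\be$. Using a basis of $H_1(F;\ZZ)$, define
$$D_F(s)=\det(\cG_F+sJ_F).$$
Up to a change of variable and normalization, this is the mock Alexander polynomial of Boden and Karimi \cite{BK-mock}. The meridian of a tube and the core of a half-twisted band lie in the radical of $J_F$. So the matrices in the proof of Theorem \ref{thm:inv} show that $D_F$ is invariant up to sign under $S^*$-equivalence. Let $\spn D_F$ be the difference between the highest and lowest exponents occurring in $D_F$, with $\spn 0=0$.

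\begin{theorem}\label{thm:vg}
If $L\subset\Si\times I$ represents a non-split virtual link and $F$ is a spanning surface for $L$, then $\spn D_F\le 2g_v(L)$.
\end{theorem}

\begin{proof}
We use induction on $g$. Since $\deg D_F\le\rank J_F\le2g$, the claim holds if $g=g_v(L)$. Kuperberg's theorem \cite{Kuperberg} says that a virtual link has only one representative that cannot be destabilized. So if $g>g_v(L)$, then after an isotopy the diagram of $L$ misses an essential simple closed curve $\ga$. If $\ga$ separates, then one side of it misses the diagram and has positive genus. We may therefore assume that $\ga$ is non-separating. Let $\Si_1$ be the surface of genus $g-1$ obtained by surgery on $\ga$.

Color the diagram so that $\ga$ lies in a white region. After adding tubes, the black regions give a spanning surface $F_0\subset(\Si\sm\ga)\times I$. By Theorem \ref{thm:S}, $F$ is $S^*$-equivalent either to $F_0$ or to the surface $F_0\#\Si$ obtained by tubing $F_0$ to a level copy of $\Si$ near the bottom.

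Both $\cG$ and $J$ are computed by counting crossings in the projection. Hence $D_{F_0}$ is the same in $\Si\times I$ and in $\Si_1\times I$. For the other surface, write
$$H_1(F_0\#\Si;\ZZ)=H_1(F_0\#\Si_1;\ZZ)\oplus\ZZ\ga\oplus\ZZ\de.$$
Here $\ga$ and $\de$ lie on the level copy of $\Si$ and meet once, and the first summand is carried by curves whose projections miss $\ga$. The class $\ga$ pairs trivially with the first summand under both forms. Further, $\cG$ vanishes on a level surface, since the upper and lower push-offs contribute crossings of opposite signs. Thus the row and the column of $\ga$ in $\cG+sJ$ each have a single nonzero entry $\pm s$, in the position of $\de$. It follows that $D_{F_0\#\Si}=s^2D_{F_0\#\Si_1}$.

In either case, $\spn D_F$ equals the span for a spanning surface in $\Si_1\times I$, and the inductive hypothesis applies.
\end{proof}

\begin{remark}
The constant term of $D_F$ is $\pm\det_{A_+}(L,F)$. Taking $F$ full, one sees that the coefficient of $s^{2g}$ is $\pm\det_{A_-}(L,F)$, and by Example \ref{ex:chrom} below this is $\pm\det_{A_+}(L,F\#\Si)$. So the two determinants of \cite{BCK} are both nonzero exactly when $\spn D_F=2g$, and \cite[Theorem 3.1]{BCK} is this extreme case of Theorem \ref{thm:vg}. The proof also shows that if the minimal representative has two nonzero determinants, then the bound is exact on every checkerboard colorable representative. Bounds of a different kind, which can succeed when the determinants fail, are given in \cite{CDP}; we do not claim that Theorem \ref{thm:vg} is stronger than those.
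\end{remark}

\section{Duality}\label{sec-4}
In this section, we compare the invariants of different $S^*$-equivalence classes. We obtain exact formulas when the classes differ by a boundary component, and an inequality in general.

\subsection{Boundary components}
Let $T$ be a component of $\partial M$, and put $W=H_1(T)$, so that $H=W\oplus W^\perp$. Let $r\co H\to H$ be $-1$ on $W$ and $+1$ on $W^\perp$. This reflection preserves the intersection form, so it acts on Lagrangians. Given a spanning surface $F$, let $F\#T$ be the result of joining $F$ by one tube to a parallel copy of $T$, lying in a collar of $\partial M$ disjoint from $F$. We write $\cG_T^A$ for the pairing of this parallel copy.

\begin{theorem}\label{thm:dual}
There is a positive rational number $\kappa$, depending only on $(M,A,T)$, such that for every framed link $L$ with spanning surface $F$,
\begin{align*}
\si_A(L,F\#T)&=\si_{rA}(L,F)+\sig\cG_T^A,\\
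n_A(L,F\#T)&=n_{rA}(L,F),\\
{\textstyle\det_A}(L,F\#T)&=\kappa\,{\textstyle\det_{rA}}(L,F).
\end{align*}
\end{theorem}

\begin{proof}
Since $[F\#T]=[F]+[T]$, Theorem \ref{thm:inv} and Lemma \ref{lem:tube} allow us to assume that $F$ is full. Then the cokernels in Equation \eqref{eq:inv} vanish. Also $e(F\#T)=e(F)$, so only the forms have to be compared.

Set $U=i(A)$ and $U'=i(rA)$. The form $\cG_F^{rA}$ is defined on $V'=H_{U'}(F)$, and the form $\cG=\cG^A_{F\#T}$ is defined on
$$V=\{(\al,t)\in H_1(F)\oplus W\mid[\al]+i(t)\in U\}.$$
By (E2), we may compute $\cG$ on the disjoint union of $F$ and the parallel copy of $T$. Its restriction to $V_0=\{(0,t)\in V\}$ is $\cG_T^A$.

Given $(\al,t)\in V$, choose $a\in A$ with $i(a)=[\al]+i(t)$, and put $b=a-t$. Choose a chain $B$ with $\partial B=\al-b$ which is a product in the collar. Adding the cylinder over $t$ between the parallel copy and $T$ gives a chain with boundary $\al+t-a$. In the collar, this chain is a cylinder over $a$ on one side of the parallel copy and a cylinder over $b$ on the other. The transfer of a class $t'\in W$ has one sheet on each side. Equation \eqref{eq:collar} therefore gives
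\begin{equation}\label{eq:dual}
\cG\big((\al',t'),(\al,t)\big)=\tau\al'\cdot B+\ep\,t'\cdot(a+b).
\end{equation}

Suppose now that $b\in rA$ and $i(b)=[\al]$. Then $(\al,rb-b)\in V$, and we can take $a=rb$. Since $rb+b\in W^\perp$, the last term of Equation \eqref{eq:dual} vanishes for this element. We use this observation twice.

First, fix a linear right inverse $s\co U'\to rA$ of $i$, and define
$$j\co V'\to V,\qquad j(\al)=(\al,\,rs[\al]-s[\al]).$$
Then $j$ is an isometric embedding of $\cG_F^{rA}$ in $\cG$. Its image is orthogonal to $V_0$ and meets $V_0$ trivially. Second, taking $\al=0$ shows that the radical $R$ of $\cG|_{V_0}$ contains the projection of $rA\cap\La$ to $W$.

Let $k$ be the codimension of $j(V')\oplus V_0$ in $V$. The projection $V\to H_1(F)$ has kernel $V_0$, and its image is the preimage of $U+i(W)=U'+i(W)$. Since $F$ is full,
\begin{align*}
k&=\dim(rA+\La+W)-\dim(rA+\La)\\
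&=\dim(rA\cap\La)-\dim(rA\cap\La\cap W^\perp),
\end{align*}
where the second line follows by taking symplectic complements. This is the dimension of the projection of $rA\cap\La$ to $W$, so $k\le\dim R$.

On the other hand, no nonzero $(0,t')\in V_0$ is orthogonal to all of $V$. Indeed, for any $t\in W$ there is an $\al$ with $[\al]=-i(t)$, and Equation \eqref{eq:dual} with $a=0$ gives $\cG((0,t'),(\al,t))=-\ep\,t'\cdot t$. Since $R$ is orthogonal to $j(V')\oplus V_0$, it follows that $\dim R=k$, and that $R$ pairs nonsingularly with any complement $Z$ of $j(V')\oplus V_0$.

Write $V_0=V_1\oplus R$. With respect to $V=j(V')\oplus V_1\oplus R\oplus Z$, the matrix of $\cG$ is
$$\begin{bmatrix}\cG_F^{rA}&0&0&*\\0&G_1&0&*\\0&0&0&G_2\\ *&*&G_2^\tr&*\end{bmatrix},$$
where $G_1$ and $G_2$ are invertible and $\sig G_1=\sig\cG^A_T$. Row and column operations using the third block clear the starred entries. Thus $\cG$ is the sum of $\cG_F^{rA}$, $G_1$, and a hyperbolic form, which proves the first two formulas.

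The displayed matrix has determinant $\pm\det\cG_F^{rA}\cdot\det G_1\cdot(\det G_2)^2$. Let $K_0$ be the kernel of $H_1(F;\ZZ)\to H_1(M;\QQ)$. It is a direct summand of the integral lattices in $V'$ and in $V$, and $j$ is the identity on it. Because $F$ is full, the quotients of $V'$ and $V$ by $K_0\otimes\QQ$ are
$$U'\quad\text{and}\quad\overline V=\{(u,t)\in H_1(M)\oplus W\mid u+i(t)\in U\},$$
and their lattices consist of all integral points. These spaces, their lattices, and the map between them induced by $j$ do not depend on $F$. Choose the bases of $V_1$, $R$, and $Z$ as lifts of vectors fixed once in $\overline V$. By Equation \eqref{eq:dual} with $\al'=0$, the matrices $G_1$ and $G_2$ are then independent of $F$. So is the determinant of the change to an integral basis of $V$, up to sign, since it can be computed in $\overline V$. This proves the third formula.
\end{proof}

\begin{example}\label{ex:chrom}
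Let $M=\Si\times I$ and $T=\Si\times\{0\}$. Then $rA_+=A_-$ and $\cG_T^{A_+}=0$. To find $\kappa$, let $F$ be a disk tubed to a copy of $T$. Then $\det_{A_-}(L,F)=1$, and $F\#T$ is homologous to the disk, so $\kappa=1$.

Now let $F$ be any spanning surface, and let $\cK$ and $C$ be the kernel and cokernel of $H_1(F;\ZZ)\to H_1(\Si;\ZZ)$. Theorem \ref{thm:dual} says that the signature, nullity, and determinant of $F\#\Si$ with respect to $A_+$ are
$$\sig(\cG_F|_\cK)+\tfrac12e(F),\qquad\nul(\cG_F|_\cK)+\rank C,\qquad|\det(\cG_F|_\cK)|\cdot|C|^2.$$
The case $C=0$ is \cite[Theorem 4.1]{BCK}. Thus the exchange of colors in chromatic duality comes from the reflection that exchanges $A_+$ and $A_-$.
\hfill$\Diamond$
\end{example}

\subsection{Arbitrary pairs of classes}
Any two classes in $\cS(L)$ differ by the class of a closed connected surface. The next result allows this surface to be nonorientable and to meet the link. The case of a level surface in $\Si\times I$ disjoint from $L$ is \cite[Corollary 4.8]{BCK}. Related genus bounds for closed nonorientable surfaces, with no link present, are derived from the $G$-signature theorem in \cite{LRS}.

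\begin{theorem}\label{thm:ineq}
Let $F$ and $F'$ be spanning surfaces for a framed link $L\subset M$. Let $S$ be a closed connected surface with $[S]=[F]+[F']$ mod 2 which meets $L$ transversely in $p$ points. Then, for every Lagrangian $A$,
$$|\si_A(L,F)-\si_A(L,F')|+|n_A(L,F)-n_A(L,F')|\le\max(p,2)-\chi(S).$$
\end{theorem}

\begin{proof}
If $p=0$, push a finger of $S$ across $L$. We may thus assume $p>0$. Make $F$ transverse to $S$, so that $F\cap S$ consists of $p/2$ arcs and some circles. If there is a circle, then some circle is joined to another component of $F\cap S$ by an arc in $S$ whose interior misses $F$. Adding a tube to $F$ along this arc merges the two components. By Theorem \ref{thm:inv}, we may therefore assume that there are no circles.

The arcs have disjoint neighborhoods of the form $[-2,2]\times[-1,1]^2$, with coordinates $(x,y,z)$, in which
$$S=\{z=0\},\qquad F=\{y=0,\ |x|\le1\},\qquad L=\{y=0,\ x=\pm1\}.$$
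In the exterior of $L$, cut $F$ and $S$ along each double arc. Join the side $z<0$ of $F$ to the side $y>0$ of $S$, and the side $z>0$ of $F$ to the side $y<0$ of $S$. On each boundary torus, this splices meridians into a longitude, and the result is again a longitude. So we obtain a surface bounded by $L$ in the class $[F]+[S]$. It is connected, because disjoint arcs do not separate $S$. By Theorem \ref{thm:inv}, we may take it to be $F'$. Counting Euler characteristics gives
\begin{equation}\label{eq:betti}
b_1(F')-b_1(F)=p-\chi(S).
\end{equation}
In each box, we carry out the construction symmetrically with respect to the reflection $\rho(x,y,z)=(-x,y,z)$. The twists introduced along the two strands of $L$ then have opposite signs, and so $e(F')=e(F)$.

Choose a spine of $F$ that meets each box in the segment $c$ of the $z$-axis. Let $c_+$ be a path in $F'$ with the same endpoints as $c$, which leaves the axis while still in the plane $y=0$, stays in the region $x>0$ while it goes around the strand $x=1$ on $S$, and returns to the axis in the plane $y=0$. Set $c'=\frac12(c_++\rho c_+)$. Replacing $c$ by $c'$ in every box defines a linear map
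$$j\co H_1(F)\to H_1(F')$$
which preserves classes in $H_1(M)$.

The map $j$ is injective. Indeed, suppose $j\al=0$. Intersecting with the arc $\{y=0,\ |x|\le 1,\ z=-1\}\subset F'$ in each box shows that $\al$ is carried by the part $F_0$ of $F$ outside the boxes. Since $F_0$ is attached to the rest of $F'$ along arcs, the map $H_1(F_0)\to H_1(F')$ is injective, and so $\al=0$.

Next we show that $j$ preserves the pairing on $H_U(F)$, where $U=i(A)$. Write $\tau'$ for the transfer of $F'$. By the choice of $c_+$, the chain $\tau'c'$ misses $c$, and hence
$$\cG_{F'}^A(j\al,j\be)-\cG_F^A(\al,\be)=\lk_A(\tau'j\al-\tau\al,\,\be)+\lk_A(\tau'j\al,\,j\be-\be).$$
The cycles $\tau'j\al-\tau\al$ and $j\be-\be$ lie in the boxes and bound there. So the right side is a sum over the boxes. Each box contributes the product of the coefficients of $c$ in $\al$ and $\be$ with a number determined by the four chains $c,\tau c,c',\tau'c'$ and the orientation of the box. The reflection $\rho$ preserves all four chains and reverses the orientation. Therefore this number is zero.

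For a subspace $E\subset H_1(F')$, let $\si(E)$ be the signature of $\cG^A_{F'}$ on $E\cap H_U(F')$. Let $n(E)$ be its nullity plus the codimension of the image of $E$ in $H_1(M)/U$. Enlarge $E$ by one dimension. Either the image grows, in which case the form is unchanged and $n$ drops by one, or the form gains one row and column. In the second case, exactly one of its numbers of positive, negative, and zero eigenvalues goes up by one, or else the nullity drops by one and the other two numbers each go up by one. In all cases $|\Delta\si|+|\Delta n|=1$. By Equation \eqref{eq:betti}, it takes $p-\chi(S)$ such steps to pass from $j(H_1(F))$ to $H_1(F')$, and the theorem follows.
\end{proof}

Proposition \ref{prop:sharp} below shows that this bound is optimal.

\section{Branched covers and intersection forms}\label{sec-5}
In this section, we express $\cG^A_F$ as the intersection form of a 4-manifold and $n_A$ in terms of Betti numbers. We then apply this to show that Theorem \ref{thm:ineq} is sharp.

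\subsection{Closing up the manifold}
An \emph{$A$-closure} of $M$ is a closed, connected, oriented 3-manifold $Y=M\cup_{\partial M}M'$ such that $A$ is the kernel of $H\to H_1(M')$.

Such a manifold always exists. If $M$ is closed, take $Y=M$. Otherwise, attach $b_0(\partial M)-1$ one-handles to $M$ so as to make the boundary connected; this does not change $H$. The integral classes in $A$ are spanned by half of a symplectic basis, and every symplectic basis is realized by a standard system of curves. So we can glue on a handlebody whose meridians span $A$.

By the Mayer-Vietoris sequence, the kernel of $H_1(M)\to H_1(Y)$ is $i(A)$. A chain $B_y$ used in defining $\lk_A$ can be capped off in $M'$, so $\lk_A$ is the ordinary rational linking number in $Y$. Hence $\cG_F^A$ is the form assigned to $F$ by the unique extension on $Y$.

\subsection{Double branched covers}
Let $F\subset M$ be a spanning surface for $L$. Place $F$ in $Y\times\{1\}$ and push its interior into $Y\times I$. Let $X_F$ be the double cover of $Y\times I$ branched along the pushed-in surface, obtained by cutting along the trace of the push. Then $\partial X_F$ consists of two copies of $Y\times\{0\}$ and a double cover $Y_F$ of $Y$ branched along $L$. The monodromy of $Y_F$ is the mod 2 intersection number with $F$.

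\begin{theorem}\label{thm:cover}
Let $Y$ be an $A$-closure of $M$. The intersection form on $H_2(X_F;\QQ)$ is isometric to the orthogonal sum of $\cG_F^A$ and a zero form of dimension $2b_1(Y)$. Furthermore,
$$n_A(L,F)=b_1(Y_F)-b_1(Y)-\dim\coker\big(H_1(M)\to H_1(Y)\big).$$
\end{theorem}

\begin{proof}
As in the proof of \cite[Theorem 3]{GL}, $X_F$ is the union of two copies of $Y\times I$, glued along $N\times\{1\}$ by the reflection $\iota$ in the fibers of $N$. Since $N$ is connected and $H_2(N)=0$, the Mayer-Vietoris sequence reads
$$0\to H_2(Y)^2\to H_2(X_F)\to H_1(F)\to H_1(Y)^2\to H_1(X_F)\to0.$$
The image of $H_2(X_F)$ in $H_1(F)$ is $H_U(F)$, where $U=i(A)$. The subspace $H_2(Y)^2$ comes from $\partial X_F$, so it lies in the radical of the intersection form.

Represent $\al,\be\in H_U(F)$ by the disjoint $\iota$-invariant cycles $\frac12\tau_{1/2}\al$ and $\be$ in $N$. Bound each of them by a 2-chain pushed into $Y\times I$, and take the difference of the two copies of that chain. This gives 2-cycles in $X_F$ which map to $\al$ and $\be$. Each copy of $Y\times I$ contributes $\frac12\lk_A(\tau\al,\be)$ to their intersection number, and the total is $\cG^A_F(\al,\be)$. This proves the first claim.

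Put $b=b_1(Y)$ and $c=\dim\coker(H_1(F)\to H_1(Y))$. The sequence above shows that $b_1(X_F)=b+c$ and that $H_1(\partial X_F)\to H_1(X_F)$ is onto. By duality, the dimension of the kernel of this map is the nullity of the intersection form. Hence
$$b_1(Y_F)+2b=(\nul\cG_F^A+2b)+(b+c).$$
Since $c=\rank C_F+\dim\coker(H_1(M)\to H_1(Y))$, the second claim follows.
\end{proof}

\begin{example}
For $M=\Si\times I$, the product $\Si\times S^1$ is an $A_-$-closure, and the mapping torus of a hyperelliptic involution is an $A_+$-closure. In \cite[Theorem 6.6]{BCK}, the pairing $\cG^{A_+}_F$ is realized as a relative intersection form on a mirror double cover. Theorem \ref{thm:cover} realizes it, up to a zero summand, as an ordinary intersection form.
\hfill$\Diamond$
\end{example}

\begin{proposition}\label{prop:sharp}
For every closed connected surface $S$ and every even $p\ge0$, there are $M$, $A$, $L$, $F$, $F'$, and an embedding of $S$ in $M$, for which equality holds in Theorem \ref{thm:ineq}.
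\end{proposition}

\begin{proof}
Suppose $p=0$, and let $M$ be the $I$-bundle over $S$ with orientable total space. Then $i$ is onto and $H_1(M)=H_1(S)$. By Theorem \ref{thm:main}, there is an extension $\cG^A$ with domain $H_1(M)$ and $\cG_S^A=0$. Let $F$ be a small disk disjoint from $S$, and let $F'$ be obtained by tubing it to $S$, so that $F'$ is isotopic to $S$ minus a disk. Then $n_A(L,F)=0$ and $n_A(L,F')=b_1(F')=2-\chi(S)$.

Suppose $p\ge2$. Let $M=Y$ be the circle bundle over $S$ which has orientable total space and a section, and identify $S$ with the section. Let $L$ be the union of the fibers over $p$ points. Join these points in pairs by disjoint arcs in $S$, and let $F$ be obtained by tubing together the annuli over the arcs. Then $Y_F$ is the pullback of the bundle to a double cover $\widehat S\to S$ branched at $p$ points, and $\widehat S$ is orientable if and only if $S$ is. Theorem \ref{thm:cover} gives
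$$n_A(L,F)=b_1(\widehat S)-b_1(S)=p-\chi(S).$$
If $[F']=[F]+[S]$, then the cover $Y_{F'}$ is nontrivial over each regular fiber, so $Y_{F'}$ is Seifert fibered over $S$. Its first rational homology modulo the fiber is $H_1(S)$, and the fiber is rationally trivial when $S$ is nonorientable. Thus $b_1(Y_{F'})\le b_1(Y)$, and $n_A(L,F')=0$.
\end{proof}

\subsection*{Concluding remarks}
Definite spanning surfaces characterize alternating links in $S^3$ \cite{Greene} and in thickened surfaces \cite{BK-alt}. In both cases the proof rests on comparing the signatures of two spanning surfaces. Theorems \ref{thm:inv} and \ref{thm:ineq} provide such a comparison in every compact oriented 3-manifold. It would be interesting to know which links bound definite surfaces of both signs in that generality, for instance in $\RP^3$. We have not addressed that question here.

\end{document}
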